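# Clustering semi-random Gaussian mixtures in one step: a short proof, exact recovery, and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awasthi and Vijayaraghavan state that Lloyd's algorithm, suitably initialized, clusters a semi-random Gaussian mixture with $\tilde O(kd/\Delta^4)$ errors. We give a two-page elementary proof of stronger error bounds under the same hypotheses. One Lloyd step leaves $O(kd/\Delta^4)$ errors, with no logarithm, and one median step leaves none. Our initialization takes polynomial time whenever the smallest cluster has at least $1/\log N$ times the average size, and in some further cases. Otherwise it takes exponential time. We show that the original argument for very small clusters rests on a false lemma. We also show that the polynomial-time claim for such clusters would solve a problem that is provably hard for low-degree polynomials and statistical queries.

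## 1. Introduction

### The model and the original statement

An unknown partition $C_1,\dots,C_k$ of $[N]$, with $k\ge2$, has part sizes $N_i$ and minimum weight $w=\min_i N_i/N$. For $t\in C_i$ we observe
$$x_t=\mu_i+e_t\in\mathbb R^d,\qquad e_t=\lambda_tg_t .$$
The vectors $g_t\sim\mathcal N(0,\Sigma_i)$ are independent, with $\Sigma_i\preceq\sigma^2I$. An adversary who sees all of them chooses the numbers $\lambda_t\in[0,1]$.

Our algorithms use only the data and $k$, and they commute with scaling. So we set $\sigma=1$. Write $L=\ln N$ and assume $|\mu_i-\mu_j|\ge\Delta$ for $i\ne j$.

The main theorem of [AV, Theorem 3.1] assumes, for a universal constant $c_0$, that
$$\Delta\ge c_0\sqrt{\min\{k,d\}\,L},\qquad N\ge k^2d^2/w^2. \tag{H}$$
It asserts that, with high probability, a polynomial-time algorithm misclassifies
$$O\!\left(\frac{kd}{\Delta^4}\max\Big\{1,\ \log\frac{3(\sqrt d+2\sqrt L)}{\Delta^2}\Big\}\right)$$
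points.

### Results

Call centres $c_1,\dots,c_k$ *$\tau$-accurate* if, after relabelling, $|c_i-\mu_i|\le\tau$ for all $i$. Centres define a partition $S_1,\dots,S_k$ by sending each point to a nearest centre. They *misclassify* $t$ if $t\in C_i\cap S_j$ with $i\ne j$. A *Lloyd step* replaces each $c_j$ by the mean of the points in $S_j$. A *median step* uses their coordinatewise median instead.

**Theorem 1.** *Assume* (H) *with $c_0=1000$. With probability $1-O(1/N)$, the following hold for every choice of the adversary.*

**(a)** *Start from any $\Delta/10$-accurate centres. After one Lloyd step, and after every later one, at most $10^6kd/\Delta^4$ points are misclassified.*

**(b)** *Start from any $\Delta/10$-accurate centres. After one median step, no point is misclassified.*

**(c)** *A polynomial-time algorithm finds $\Delta/10$-accurate centres, provided that*
$$d\le kL\qquad\text{or}\qquad \Delta\ge1000/\sqrt w. \tag{W}$$
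*An exponential-time algorithm finds them without* (W).

Condition (W) follows from (H) whenever $w\ge1/(k\ln N)$. Under (W), Theorem 1 gives the whole statement of [AV], both for Lloyd's algorithm and with zero errors.

**Where this falls short of the original statement.** We obtain the error bound under exactly the hypotheses (H), but we do not obtain polynomial running time when (W) fails. Section 3 gives two reasons.

1. The original proof does not establish that case. Its Lemma B.2, which is what removes the dependence on $w$, is false. We give a counterexample.
2. That case is probably false. Theorem 2 shows that it would give a polynomial-time algorithm for a non-Gaussian component analysis problem, and proves low-degree and statistical-query lower bounds for that problem. This is evidence of hardness, not an unconditional disproof.

### Previous work and what is new

The proof in [AV] builds on [KK, AS]. It uses eight concentration lemmas, a contraction argument over $O(\log\Delta)$ iterations, a constant-factor $k$-means approximation algorithm, and a "boosting" embedding. Without boosting, its initialization [AV, Lemma 3.5] needs $\Delta\gtrsim\sqrt{k/w}$. Up to constants, this range lies inside (W).

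Fei and Chen [FC] analyse a semidefinite relaxation in the semi-random model. They assume clusters of equal size, and their error bound has an additive term due to the adversary. For independent samples from bounded-covariance mixtures, [DKKLT, DKLP] use list-decodable mean estimation to obtain approximate clustering guarantees at separation of order $1/\sqrt w$.

Our proof uses one probabilistic lemma, one inequality for a misclassified point, and one update step. It needs no convex program, approximation algorithm or boosting. Its only outside ingredients are the Gaussian tail bound, Hoeffding's inequality, the size of a net of the sphere, and the Eckart–Young theorem.

To our knowledge, the following are also new.

- Part (a) removes the logarithm. It matches the order of the lower bound for locally optimal $k$-means solutions in [AV, Theorem 4.1].
- Part (b) gives exact recovery. So that lower bound is a limitation of $k$-means and is not information-theoretic.
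- Section 3 gives the counterexample and the hardness result.

Several ingredients are borrowed. Counting points with a large projection is the key idea of [AV]. Bounds uniform over subsets appear in the analysis of Lloyd's algorithm in [LZ]. The median step is that of [JYK], who study it under added outliers. The initialization combines the projection bound of [AM], nearest-neighbour outlier removal [RRS], and farthest-first traversal [G].

## 2. Proof of Theorem 1

We may assume that $N$ exceeds a large absolute constant. Put $n=wN=\min_iN_i$. From (H) and $n\le N$,
$$n\ge kd\sqrt N,\qquad kd\le\sqrt N,\qquad n\ge k^2d^2. \tag{1}$$
Let $E_S$ be the matrix with rows $e_t$, $t\in S$, and let $\|\cdot\|$ be the operator norm.

### 2.1 The noise

**Lemma 1.** *With probability $1-O(1/N)$, for all choices of the $\lambda_t$:*

1. *$\|E_S\|^2\le48(d+|S|L)$ for every $S\subseteq[N]$.*
2. *$\|E_{C_i}\|^2\le64N_i$ for every $i$.*
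3. *$|\langle e_t,\mu_i-\mu_j\rangle|\le3\sqrt L\,|\mu_i-\mu_j|$ for all $t,i,j$.*
4. *For every $i$ and every signed coordinate vector $u$, more than $N_i/2+kd$ indices $t\in C_i$ satisfy $\langle e_t,u\rangle\le\varepsilon:=8\sqrt{L/n}$.*

*Proof.* Each property survives multiplying the vectors by numbers in $[0,1]$. So we may take $e_t=g_t$.

For a unit vector $u$, the variables $\langle g_t,u\rangle$ are independent centred Gaussians of variance at most 1. Hence $\mathbb E\exp(|E_Su|^2/4)\le2^{|S|/2}$. The unit sphere has a $\frac12$-net of size at most $5^d$, and $\|E_S\|\le2\max_u|E_Su|$ over this net. Markov's inequality and a union bound give
$$\Pr\big[\|E_S\|^2>16(2d+|S|+s)\big]\le e^{-s}.$$
For item 1, take $s=2|S|L$ and sum over nonempty $S$. The total is at most $\sum_{m\ge1}N^mN^{-2m}\le2/N$. For item 2, take $S=C_i$ and $s=N_i$.

Item 3 fails with probability at most $Nk^2\cdot2N^{-9/2}$, by the Gaussian tail bound.

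In item 4 we have $\varepsilon\le1$, so each index qualifies with probability at least $\frac12+\frac\varepsilon3$. By Hoeffding's inequality, more than $N_i/2+N_i\varepsilon/6$ indices qualify, except with probability $e^{-N_i\varepsilon^2/18}\le N^{-3}$. Finally, $N_i\varepsilon/6\ge\sqrt n\ge kd$, and there are $2kd$ pairs $(i,u)$. ∎

The rest of the proof is deterministic. Item 1 has two consequences. First, every $|e_t|$ is at most $R:=\sqrt{48(d+L)}$. Second, if $Q$ is any orthogonal projection of rank $q$ and $r^2\ge96qL$, then
$$\#\{t:|Qe_t|\ge r\}\le96qd/r^2. \tag{2}$$
Indeed, the set $S$ being counted satisfies
$$|S|r^2\le\|E_SQ\|_F^2\le q\|E_S\|^2\le48qd+|S|r^2/2.$$
The projection $Q$ may depend on the data.

### 2.2 A misclassified point

Let $c_i=\mu_i+\delta_i$ with $|\delta_i|\le\tau$, where $0<\tau\le\Delta/10$. Suppose $t\in C_i\cap S_j$ with $i\ne j$, and put $D=|\mu_i-\mu_j|$. Expanding $|x_t-c_j|^2\le|x_t-c_i|^2$ gives
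$$2\langle e_t,c_j-c_i\rangle\ge|c_j-\mu_i|^2-|c_i-\mu_i|^2\ge(D-\tau)^2-\tau^2\ge0.8D^2.$$
By item 3, $|\langle e_t,\mu_j-\mu_i\rangle|\le0.1D^2$. Therefore
$$D^2/4\le\langle e_t,\delta_j-\delta_i\rangle\le2\tau R. \tag{3}$$

So the projection of $e_t$ on the line spanned by one of $\delta_1,\dots,\delta_k$ has length at least $r=\Delta^2/(8\tau)\ge\Delta$. Applying (2) to each of these lines,
$$\#\{\text{misclassified points}\}\le6144\,kd\,\tau^2/\Delta^4\le kd. \tag{4}$$

### 2.3 Means: proof of (a)

Since $\tau\le D/10$, inequality (3) gives $D\le R$. So each misclassified point in $S_j$ lies within $2R$ of $\mu_j$. By item 2 and (4),
$$\Big|\sum_{t\in S_j}(x_t-\mu_j)\Big|\le\sqrt{N_j}\,\|E_{C_j}\|+2Rkd\le9N_j. \tag{5}$$
The last step uses $2R\le\sqrt N$ and $kd\sqrt N\le N_j$, both from (1).

Also $|S_j|\ge N_j-kd\ge0.9N_j$, so the new centres are 10-accurate. Since $10\le\Delta/10$, the same holds after every later step. Now (4) with $\tau=10$ proves (a). ∎

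### 2.4 Medians: proof of (b)

The adversary can bias a mean, but cannot move a point across a hyperplane through $\mu_j$. This is why medians do better.

By (4), $|C_j\setminus S_j|+|S_j\setminus C_j|\le kd$. By item 4, for each signed coordinate vector $u$, the number of $t\in S_j$ with $\langle x_t-\mu_j,u\rangle\le\varepsilon$ exceeds
$$N_j/2+kd-|C_j\setminus S_j|\ \ge\ N_j/2+|S_j\setminus C_j|\ \ge\ |S_j|/2.$$
So each coordinate of the median is within $\varepsilon$ of that of $\mu_j$. Since $n\ge4d^2$, the new centres are $\tau$-accurate with
$$\tau=\varepsilon\sqrt d\le4\sqrt{L/d}\le\Delta/10.$$
If they misclassified a point, then (3) and $R\le10\sqrt{dL}$ would give $\Delta^2\le8\tau R\le320L$. This contradicts (H). ∎

### 2.5 Initial centres: proof of (c)

Let $X$ be the matrix with rows $x_t$. As in [AV], we treat the singular value decomposition as a polynomial-time operation.

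> **Project.** If $d\le kL$, let $P=I$. Otherwise let $P$ project onto the top $k$ right singular vectors of $X$. Put $p_t=Px_t$.
>
> **Trim.** Let $h_t$ be the least radius such that the closed ball about $p_t$ contains $p_s$ for at least $d+1$ indices $s$. Discard the $d$ indices with the largest $h_t$.
>
> **Choose.** Start with any surviving $p_t$. Repeatedly add the survivor farthest from the set already chosen, until $k$ points are chosen.

Put $\rho=\Delta/30$, and call $t\in C_i$ *good* if $|p_t-\mu_i|\le\rho$. We first show that at most $d$ indices are not good.

If $d\le kL$, then $R\le10\sqrt{\min\{k,d\}L}\le\rho$, so all indices are good.

Otherwise $k<d$ and $\Delta\ge1000/\sqrt w$. Write $X=M+E$, where the rows of $M$ are the means. Item 2 gives $\|E\|^2\le\sum_i\|E_{C_i}\|^2\le64N$. By Eckart–Young, $XP$ is a nearest matrix of rank at most $k$ to $X$ in operator norm. Hence $\|X(I-P)\|\le\|X-M\|=\|E\|$. Since $M$ has $N_i$ rows equal to $\mu_i$,
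$$\sqrt{N_i}\,|(I-P)\mu_i|\le\|M(I-P)\|\le2\|E\|\le16\sqrt N.$$
By (2), all but at most $d$ indices have $|Pe_t|<10\sqrt{kL}$. These indices are good, because
$$|p_t-\mu_i|\le10\sqrt{kL}+16/\sqrt w\le0.026\Delta\le\rho.$$

Since $n>2d$, every cluster has more than $d$ good indices. So every good index has $h_t\le2\rho$, and trimming removes all indices with $h_t>2\rho$. The ball of radius $2\rho$ about a survivor contains $d+1$ points, and hence a good one. Thus every survivor lies in one of the balls $B(\mu_i,3\rho)=B(\mu_i,\Delta/10)$. Each of these balls contains a survivor, since only $d$ indices were discarded.

The balls have diameter $\Delta/5$ and are at distance at least $4\Delta/5$ from each other. So each newly chosen point comes from a new ball, and the output is $\Delta/10$-accurate.

**Without (W).** For $S\subseteq[N]$, let $\mathcal A(S)$ be the set of averages of the $x_t$ over $d$-element subsets of $S$. By item 1,
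$$\mathcal A(C_i)\subseteq B(\mu_i,10\sqrt L).$$
Search over all partitions $T_1,\dots,T_k$ with parts of size at least $d$, and minimize $\max_j\operatorname{diam}\mathcal A(T_j)$. The planted partition shows that the minimum is at most $20\sqrt L$. Output any $c_j\in\mathcal A(T_j)$ for each $j$.

Since $N_i\ge kd$, each $C_i$ shares $d$ indices with some $T_j$. For that $j$ we have $|c_j-\mu_i|\le30\sqrt L\le\Delta/10$. No centre is this close to two means, so the output is $\Delta/10$-accurate. ∎

This completes the proof of Theorem 1.

## 3. Why a condition on the weights appears

Nothing in this section is needed for Theorem 1.

### 3.1 A counterexample to Lemma B.2 of [AV]

The boosting step splits the data into two halves, $(A_i)$ and $(B_j)$. It joins any two points at distance at most $4(\sqrt d+\sqrt L)$. When this graph is connected, it forms the matrix
$$A'_{ij}=\langle A_i-\mu,\ B_j-\mu\rangle,$$
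where $\mu$ is the overall mean. Let $C'$ replace each row of $A'$ by the mean row of its cluster. Lemma B.2 claims that
$$\|A'-C'\|\le24k(\sqrt d+2\sqrt L)\sqrt N.$$

Take two equal clusters with identity covariance, means at distance $\sqrt d$, $N=2d^3$, and no adversary. For large $d$, (H) holds and the graph is complete with high probability.

Then $A'-C'=UV^{\mathsf T}$, where $U$ and $V$ are $d^3\times d$ matrices. The rows of $U$ are the $A_i$ centred within their clusters, and the rows of $V$ are the $B_j-\mu$. The matrix $U^{\mathsf T}U$ is a standard $d\times d$ Wishart matrix with $d^3-2$ degrees of freedom, and $V^{\mathsf T}V$ dominates such a matrix. So with high probability all singular values of $U$ and $V$ are at least $(1-o(1))d^{3/2}$. Hence
$$\|A'-C'\|\ge(1-o(1))d^3,$$
whereas the claimed bound is $O(d^2)$. The faulty step in the proof of that lemma replaces $(\sum_jv_ja_j)^2$ by $\sum_jv_j^2a_j^2$.

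### 3.2 A computational barrier

The adversary can in effect delete points of a large cluster by moving them to its mean. Such deletions can cancel the low-order moments of a small cluster. We use the moment-matching method of [DKS], which has also been used for deletion models in [RC]. The lower-bound calculations follow standard lines [KWB, BBHLS].

Let $d\to\infty$, and set
$$\alpha=1/d,\qquad\Delta=d^{1/100},\qquad N=16d^4.$$
Let $\varphi$ be the standard normal density. Let $p$ vanish outside $[-1,1]$, and on $[-1,1]$ let it be the polynomial of degree at most 40 with
$$\int z^jp(z)\,dz=\int z^j\varphi(z-\Delta)\,dz\qquad(0\le j\le40).$$
This linear system has a fixed invertible Gram matrix, so $\sup|p|=O(\Delta^{40})=o(1/\alpha)$. For large $d$ we therefore have $0\le\varphi-2\alpha p\le\frac32\varphi$. Hence
$$\psi=\varphi-2\alpha p+2\alpha\,\varphi(\cdot-\Delta)$$
is a probability density whose first 40 moments agree with those of $\varphi$.

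For a unit vector $v$, let $\mathcal P_v$ have density $\psi$ along $v$ and an independent standard Gaussian component in $v^\perp$. The testing problem is to distinguish samples of $\gamma=\mathcal N(0,I)$ from samples of $\mathcal P_v$, where $v$ is uniformly random and unknown.

**Theorem 2.**

**(a)** *If [AV, Theorem 3.1] holds as stated, with any universal constants, then a polynomial-time test solves this problem from $2N$ samples with error probability $o(1)$.*

**(b)** *For every polynomial $f$ of degree at most $\sqrt d$ in the $2N$ samples, the two expectations of $f$ differ by at most $o(1)\sqrt{\operatorname{Var}_\gamma f}$.*

**(c)** *Consider an algorithm that may adaptively request the expectations of $2^{d^{1/4}}$ functions $\mathbb R^d\to[-1,1]$, each answered with adversarial error at most $1/N$. Its distinguishing advantage is $o(1)$.*

*Proof of (a).* Take $\mu_1=0$, $\mu_2=\Delta v$ and identity covariances. Put each index in $C_2$ independently with probability $\alpha$. The adversary leaves $C_2$ alone. It keeps a point $y$ of $C_1$ with probability
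$$\frac{\varphi(z)-2\alpha p(z)}{2(1-\alpha)\varphi(z)}\in[0,1],\qquad z=\langle y,v\rangle,$$
and otherwise moves it to $0$. The resulting points are independent with law $\frac12\delta_0+\frac12\mathcal P_v$. With high probability $w\ge1/(2d)$, and then (H) holds for any fixed $c_0$.

The test replaces each of its first $N$ samples by $0$ with probability $\frac12$. It runs the clustering algorithm on them with $k=2$, stopping at the algorithm's time bound. Let $u$ be the unit vector along the mean of the smaller output cluster, or any unit vector if this is undefined. The test accepts if one of the other $N$ samples has $\langle x,u\rangle>\Delta/2$.

Under $\gamma$, it accepts with probability at most $Ne^{-\Delta^2/8}=o(1)$.

Under $\mathcal P_v$, with high probability the algorithm misplaces $O(d\log d/\Delta^4)\le d$ points. Since $\Delta\le R$, the calculation (5) puts the mean of the smaller cluster within 10 of $\Delta v$. So $\langle u,v\rangle=1-o(1)$. As $\mathcal P_v\ge2\alpha\,\mathcal N(\Delta v,I)$, each fresh sample triggers acceptance with probability at least $\alpha$. The test therefore accepts with probability $1-o(1)$.

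*Proof of (b).* Expand $\psi/\varphi=\sum_ja_jH_j$ in orthonormal Hermite polynomials. Then $a_0=1$ and $a_1=\dots=a_{40}=0$. The function $\varphi(\cdot-\Delta)/\varphi$ has coefficients $\Delta^j/\sqrt{j!}$, and $\|p/\varphi\|_{L^2(\varphi)}=o(1/\alpha)$. Hence
$$|a_j|\le\Delta^j,\qquad\sum_{j\ge1}a_j^2\le e^{\Delta^2}.$$
For independent uniform unit vectors $v,v'$, put $\theta=\langle v,v'\rangle$. We use the standard facts
$$\mathbb E_\gamma\big[H_i(\langle x,v\rangle)H_j(\langle x,v'\rangle)\big]=\mathbf 1_{i=j}\,\theta^j,\qquad\mathbb E\,\theta^m\le(m/d)^{m/2},\qquad\Pr[|\theta|>s]\le2e^{-ds^2/2}.$$

The degree-$m$ Hermite component of the likelihood ratio of the $2N$ samples has squared norm
$$\mathbb E\,\theta^m\sum_{j_1+\dots+j_{2N}=m}\ \prod_ta_{j_t}^2.$$
A nonzero term has at most $m/40$ nonzero indices $j_t$, so there are at most $2^m(2N)^{m/40}$ such terms. For $1\le m\le\sqrt d$, the squared norm is thus at most
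$$\big(2(2N)^{1/40}\Delta^2d^{-1/4}\big)^m=\big(O(d^{-0.13})\big)^m.$$
These bounds sum to $o(1)$, and Cauchy–Schwarz gives (b).

*Proof of (c).* Let $\ell_v=d\mathcal P_v/d\gamma$, and put
$$\chi=\langle\ell_v-1,\ell_{v'}-1\rangle_\gamma=\sum_{j>40}a_j^2\theta^j.$$
We always have $|\chi|\le e^{\Delta^2}$, and $|\chi|\le d^{-9}$ when $|\theta|\le d^{-1/4}$. For the least even integer $r\ge d^{1/4}$, it follows that
$$\mathbb E\chi^r\le d^{-9r}+2e^{r\Delta^2-\sqrt d/2}\le4d^{-9r}.$$
For a query $f$, put $b(v)=\mathbb E_{\mathcal P_v}f-\mathbb E_\gamma f$. By Cauchy–Schwarz,
$$\mathbb E_v\,b(v)^r=\big\langle\mathbb E_v(\ell_v-1)^{\otimes r},f^{\otimes r}\big\rangle\le(\mathbb E\chi^r)^{1/2}\le2d^{-4.5r}.$$
By Markov's inequality, $\Pr_v[|b(v)|>1/N]\le2(16/\sqrt d)^r\le4^{-r}$.

Fix the algorithm's random bits and answer every query $f$ with $\mathbb E_\gamma f$. Except with probability $2^{-r}$ over $v$, all these answers are also valid for $\mathcal P_v$. ∎

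The hard instances have $\Delta\asymp w^{-1/100}$. So some polynomial dependence of $\Delta$ on $1/w$ appears necessary for polynomial time. We do not claim that the exponent $1/2$ in (W) is optimal. Parts (b) and (c) concern restricted classes of algorithms, and low-degree bounds do not imply hardness in general [LD].
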